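\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal C}
\def\cL{\mathcal L}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\fq{{\mathbb F}_q}
\def\fqn{{\mathbb F}_{q^n}}
\def\fqnt{{\mathbb F}_{q^{nt}}}
\def\PG{\mathrm{PG}}
\def\GL{\mathrm{GL}}
\def\ord{\mathrm{ord}}
\def\dv{\mathrm{div}}
\title{A uniform classification of maximum $h$-scattered linear sets of $h$-pseudoregulus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum $h$-scattered $\fq$-linear sets of $h$-pseudoregulus type in $\PG((h+1)t-1,q^n)$ correspond to Moore exponent sets of size $h+1$. They have been classified when $q>5$ and all the exponents are small compared with $n$. In this paper we classify them whenever $n>h^3$, with no assumption on $q$ or on the exponents: they all come from arithmetic progressions, and they form $\varphi(n)/2$ orbits. For $h=2$ the bound is sharp, and the classification becomes complete for all $q$ and $n$. The main tool is a construction of linearized trinomials with large kernel from plane curves with a multiple point. As a byproduct, we classify MRD-codes with maximum left and right idealisers in the same range.
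\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $n,t\geq2$. Scattered $\fq$-linear sets of projective spaces over $\fqn$ are closely tied to semifields and to maximum rank distance (MRD) codes. One of the few families for which a full classification is available is that of maximum scattered linear sets of pseudoregulus type in $\PG(2t-1,q^n)$; see \cite{LMPT}.

Napolitano, Polverino, Zini and Zullo \cite{NPZZ} extended this family to the linear sets of $h$-pseudoregulus type of $\PG((h+1)t-1,q^n)$. Such a linear set has an associated set $I$ of $h+1$ residues modulo $n$, and it is maximum $h$-scattered exactly when $I$ is a Moore exponent set. The standard examples are the progressions $\{0,s,\ldots,hs\}$ with $\gcd(s,n)=1$. Suppose that $0\in I\subseteq\{0,\ldots,n-1\}$ and let $j=\max I$. The classification in \cite[Theorem 4.5]{NPZZ} states that there are no other examples if
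\begin{equation}\label{eq:old}
q>5\quad\text{and}\quad n>\begin{cases}4j+2&\text{for } h=2,\\ \frac{13}{3}j+2&\text{for } h>2.\end{cases}
\end{equation}
It rests on a theorem of Bartoli and Zhou \cite{BZ}, which also covers many sets when $q\leq5$; see \cite{BZZ} for an extension to non-monomial codes. The proof counts points on a hypersurface of degree about $q^j$. Hence, however large $n$ is, it only applies to sets $I$ lying in less than a quarter of $\Z/n\Z$. Csajb\'ok, Marino, Polverino and Zhou \cite{CMPZ} classified all Moore exponent sets for $n\leq 9$, finding sporadic ones for $n=7,8$. To the best of our knowledge, there was no $h\geq2$ for which the classification was known for all large $n$.

The purpose of this paper is to obtain such a classification for every $h$. We prove the following, for every prime power $q$:
\begin{itemize}
\item if $n>h^3$, then every Moore exponent set of size $h+1$ is a progression (Theorem \ref{th:moore}(a)), and the maximum $h$-scattered linear sets of $h$-pseudoregulus type form exactly $\varphi(n)/2$ orbits (Theorem \ref{th:main});
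\item for $h=2$ these linear sets are classified for every $n$ (Theorem \ref{th:h2});
\item Condition \eqref{eq:old} can be weakened to $n\geq 4j+\log_q24$ (Theorem \ref{th:moore}(b)), so that Theorem \ref{th:main} contains the earlier classification also when $n\leq h^3$;
\item three exponents which satisfy no short linear relation modulo $n$ support a linearized trinomial with large kernel (Theorem \ref{th:tri}).
\end{itemize}

In Section \ref{sec:prel} we fix the notation and collect the results that we quote. Section \ref{sec:tri} deals with trinomials. There, point counting is replaced by Hasse's norm theorem and the Riemann--Roch theorem, which is why the sizes of $q$ and of the exponents play no role. In Section \ref{sec:moore} we deduce that any three elements of a Moore exponent set satisfy a short relation, and we determine the set by means of Graham's gcd conjecture, proved in \cite{BS}. Section \ref{sec:linear} gives the consequences for linear sets and MRD-codes.

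\section{Preliminary notions and tools}\label{sec:prel}

\subsection{Moore exponent sets}

Let $I\subseteq\Z/n\Z$ have size $h+1$, and let $\cC_I=\langle x^{q^i}\colon i\in I\rangle_{\fqn}$, regarded as a space of $\fq$-linear maps of $\fqn$. The set $I$ is a \emph{Moore exponent set} for $q$ and $n$ if the matrix $(\alpha_l^{q^i})_{0\leq l\leq h,\,i\in I}$ is nonsingular for all $\fq$-independent $\alpha_0,\ldots,\alpha_h\in\fqn$. Equivalently,
\[\dim_{\fq}\ker f\leq h\quad\text{for every non-zero } f\in\cC_I,\]
that is, $\cC_I$ is an MRD-code. This property is invariant under translations of $I$. By a \emph{standard progression} we mean a translate of $\{0,s,\ldots,hs\}$ with $\gcd(s,n)=1$. Standard progressions are Moore exponent sets, and they give the generalized Gabidulin codes \cite{KG}.

The next lemma is well known; see e.g.\ \cite{CMPZ,NPZZ}.

\begin{lemma}\label{lem:gcd}
Let $I$ be a Moore exponent set of size $h+1\geq2$.
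\begin{itemize}
\item[(a)] $\gcd(a-a',n)\leq h$ for all distinct $a,a'\in I$.
\item[(b)] If $I=\{0,s,\ldots,hs\}$, then $\gcd(s,n)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
The kernel of $x^{q^a}-x^{q^{a'}}$ has dimension $\gcd(a-a',n)$, whence (a). In (b), let $e=\gcd(s,n)$, so that $n/e\geq h+1$. Some non-zero $f\in\cC_I$ vanishes on $h$ given $\F_{q^e}$-independent elements. As $f$ is $\F_{q^e}$-linear, $eh\leq h$.
\end{proof}

\begin{theorem}{\rm\cite[Theorem 1.1 and Section 3]{CMPZ}}\label{th:small}
For $3\leq n\leq8$, the Moore exponent sets of size $3$ are the standard progressions, together with the translates of $\{0,1,3\}$ and $\{0,2,3\}$ when $n=7$ and $q$ is odd, or $n=8$ and $q\equiv1\pmod3$.
\end{theorem}

\subsection{Linear sets}

Let $\Lambda=\PG(V,\fqn)$. An $\fq$-subspace $U$ of $V$ defines the \emph{linear set} $L_U=\{\langle u\rangle_{\fqn}\colon u\in U\setminus\{0\}\}$, of \emph{rank} $\dim_{\fq}U$. The \emph{weight} of a subspace $\PG(W,\fqn)$ is $\dim_{\fq}(U\cap W)$. Following \cite{CMPZu}, $L_U$ is \emph{$h$-scattered} if it spans $\Lambda$ and all $(h-1)$-subspaces have weight at most $h$. It is \emph{maximum $h$-scattered} if, in addition, its rank is as large as possible.

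Let $\Lambda=\PG((h+1)t-1,q^n)$. A linear set $L$ of rank $nt$ spanning $\Lambda$ is of \emph{$h$-pseudoregulus type} \cite[Definition 3.1]{NPZZ} if the following hold:
\begin{itemize}
\item there is a family of $(q^{nt}-1)/(q^n-1)$ pairwise disjoint $h$-subspaces of weight $n$;
\item exactly $h+1$ subspaces of dimension $t-1$ meet all members of the family; they span $\Lambda$, and the span of any $h$ of them is disjoint from $L$.
\end{itemize}
Equivalence of linear sets is always meant under the collineation group of $\Lambda$.

\begin{theorem}{\rm\cite[Theorems 3.2, 3.6, 4.1 and Corollary 4.4]{NPZZ}}\label{th:NPZZ}
Let $h\geq2$. Up to equivalence, the linear sets of $h$-pseudoregulus type are the sets
\[\{\langle(x,f_1(x),\ldots,f_h(x))\rangle_{\fqn}\colon x\in\fqnt^*\},\]
where $f_l$ is an invertible $\fqn$-semilinear map of $\fqnt$ with companion automorphism $x\mapsto x^{q^{i_l}}$, and the \emph{exponent set} $I=\{0,i_1,\ldots,i_h\}\subseteq\Z/n\Z$ has size $h+1$. Such a linear set is maximum $h$-scattered if and only if $I$ is a Moore exponent set. Two maximum $h$-scattered ones are equivalent if and only if their exponent sets are translates of each other.
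\end{theorem}

\subsection{Newton polygons}\label{sec:newton}

Let $\Gamma$ be a lattice of rank two, and let $\fq[\Gamma]$ be the ring of Laurent polynomials $F=\sum_{\gamma\in\Gamma}c_\gamma z^\gamma$. The \emph{Newton polygon} $\Delta$ of $F$ is the convex hull of $\{\gamma\colon c_\gamma\neq0\}$; we assume that it is two-dimensional. A basis of $\Gamma$ identifies $\fq[\Gamma]$ with $\fq[X^{\pm1},Y^{\pm1}]$. We denote by $\mathbf 1$ the point $X=Y=1$. The multiplicity of $F$ at $\mathbf 1$ does not depend on the basis.

For a side $E$ of $\Delta$, let $\ell_E=|E\cap\Gamma|-1$ be its \emph{length}, and let $\nu_E\colon\Gamma\to\Z$ be the surjective linear form whose minimum on $\Delta$ is attained along $E$. Take a basis $\gamma_1,\gamma_2$ of $\Gamma$ with $\nu_E(\gamma_1)=0$ and $\nu_E(\gamma_2)=1$, and put $U=z^{\gamma_1}$, $V=z^{\gamma_2}$. Up to a monomial factor,
\begin{equation}\label{eq:side}
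F=F_0(U)+F_1(U)V+F_2(U)V^2+\cdots,
\end{equation}
where $F_0$ is a polynomial of degree $\ell_E$ with $F_0(0)\neq0$. We call $E$ \emph{simple} if either $F_0$ is irreducible over $\fq$, or $F_0=(U-c)^{\ell_E}$ with $c\in\fq$ and $F_1(c)\neq0$.

If $F$ is absolutely irreducible and $P$ is a place of the function field over $\fq$ of the curve $F=0$, we define the linear form
\[\mu_P\colon\Gamma\to\Z,\qquad \mu_P(\gamma)=\ord_P(z^\gamma)\deg P.\]

\begin{lemma}\label{lem:places}
Let $F$ be absolutely irreducible with simple sides. For each side $E$ there is exactly one place $P$ with $\mu_P=\ell_E\nu_E$, and $\mu_P=0$ for all remaining places.
\end{lemma}
\begin{proof}
Suppose that $\mu_P\neq0$. Since $F$ vanishes in the function field, at least two of its monomials have minimal order at $P$. Hence $\mu_P$ is a positive multiple of some $\nu_E$, which means that $\ord_P(U)=0<\ord_P(V)$. Over $\overline{\F}_q$, the places with this property are the branches of \eqref{eq:side} centred at the points $(c,0)$ with $F_0(c)=0$. These points are nonsingular and conjugate over $\fq$, so they give exactly one place $P$. The sum of their intersection multiplicities with $V=0$ is $\ord_P(V)\deg P=\deg F_0=\ell_E$.
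\end{proof}

\subsection{Further tools}

The first statement is Hasse's norm theorem \cite[Chapter VII, Section 9.6]{CF} for a constant field extension of degree $n$. Such an extension is cyclic and unramified, with local degree $n/\gcd(n,\deg P)$ at $P$.

\begin{theorem}\label{th:hasse}
Let $K$ be a function field in one variable with full constant field $\fq$. An element $g\in K^*$ is a norm from $K\fqn$ if and only if $n$ divides $\ord_P(g)\deg P$ for every place $P$ of $K$.
\end{theorem}

\begin{theorem}{\rm\cite[Theorem 1.1]{BS}}\label{th:graham}
Let $A$ be a set of $h\geq5$ positive integers with greatest common divisor $1$, such that $x/\gcd(x,y)\leq h$ for all $x,y\in A$. Then $A=\{1,\ldots,h\}$ or $A=\{M/1,\ldots,M/h\}$, where $M=\mathrm{lcm}(1,\ldots,h)$.
\end{theorem}

The last two results are needed only in Subsection \ref{sec:j}.

\begin{theorem}{\rm\cite{Kantor}}\label{th:kantor}
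If $G\leq\GL(l,Q)$ contains a Singer cycle, then $\GL(l/e,Q^e)\leq G\leq\Gamma\mathrm L(l/e,Q^e)$ for some divisor $e$ of $l$, with the natural embeddings.
\end{theorem}

\begin{theorem}{\rm\cite{Kaltofen}, \cite[Corollary 3.2]{CM}}\label{th:bertini}
Let $H\in\F_\kappa[X_1,\ldots,X_k]$ be absolutely irreducible of degree $\delta$. There are at most $(\frac32\delta^4-2\delta^3+\frac52\delta^2)\kappa^{3k-3}$ tuples $(\nu,\omega,\eta)\in\F_\kappa^{3k-2}$ for which
\[H(X+\nu_1,\ \omega_2X+\eta_2Y+\nu_2,\ \ldots,\ \omega_kX+\eta_kY+\nu_k)\]
is not absolutely irreducible.
\end{theorem}

\section{Linearized trinomials with large kernel}\label{sec:tri}

A \emph{relation} among residues $a_0,\ldots,a_l$ modulo $n$ is a vector $\lambda\in\Z^{l+1}$ with $\sum\lambda_i=0$ and $\sum\lambda_ia_i\equiv0\pmod n$. Its \emph{norm} is $\|\lambda\|=\frac12\sum|\lambda_i|$, which equals $\max|\lambda_i|$ when $l=2$. For a set $T=\{a_0,a_1,a_2\}$ of three residues, let $w(T)$ be the least norm of a non-zero relation, and let $e(T)=\gcd(a_1-a_0,a_2-a_0,n)$. Define
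\[n_3=8,\qquad n_4=27,\qquad n_m=2m(m-1)\quad\text{for } m\geq5.\]
Note that $n_m\leq(m-1)^3$. The goal of this section is the following result.

\begin{theorem}\label{th:tri}
Let $m\geq3$ and $n>n_m$. If $e(T)=1$ and $w(T)\geq m$, then some non-zero $f\in\cC_T$ satisfies $\dim_{\fq}\ker f\geq m$.
\end{theorem}

We first reduce Theorem \ref{th:tri} to the existence of a suitable curve, and then we construct the curve.

\subsection{From curves to linearized polynomials}

Let $a,b$ and $r\geq1$ be integers with $\gcd(ra,b,n)=1$. Define
\begin{equation}\label{eq:gamma}
\pi\colon\Z^2\to\Z/n\Z,\quad\pi(x,y)=ax+by,\qquad\Gamma=\ker\pi,
\end{equation}
and let $\Delta$ be the triangle with vertices $(0,0)$, $(rn,0)$, $(0,n)$. Trinomials correspond to $r=1$.

The next proposition is modelled on Krichever's correspondence between commuting difference operators and line bundles on curves, and on Drinfeld's version of it for the Frobenius map \cite{Drinfeld,Mumford}. The choice of $\Gamma$ and $\Delta$ is suggested by the spectral curves of the dimer model on the hexagonal lattice \cite{GK,KO}.

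\begin{proposition}\label{prop:curve}
Suppose that $F\in\fq[\Gamma]$ has Newton polygon $\Delta$, simple sides, and multiplicity at least $m\geq1$ at $\mathbf1$. Then there exist $c_0,\ldots,c_r\in\fqn$ such that the kernel of
\begin{equation}\label{eq:poly}
x^{q^b}-\sum_{i=0}^rc_ix^{q^{ia}}
\end{equation}
on $\fqn$ has dimension at least $m$ over $\fq$.
\end{proposition}

\begin{proof}
The two sides of $\Delta$ through $(0,n)$ have lengths $\gcd(b,n)$ and $\gcd(b-ra,n)$, which are coprime. The Newton polygon of a proper factor of $F$ over $\overline{\F}_q$ would be a Minkowski summand of $\Delta$ with vertices in $\Gamma$, hence a translate of $\theta\Delta$ with $0<\theta<1$. Its sides could not all have integral length. Thus $F$ is absolutely irreducible.

Let $K$ be its function field, let $K'=K\fqn$, and let $\phi$ be the generator of $\mathrm{Gal}(K'/K)$ inducing $x\mapsto x^q$ on $\fqn$. Since $\Gamma$ has index $n$ in $\Z^2$, a side $E$ with edge vector $\varepsilon$ satisfies $\ell_E\nu_E=\pm\det(\varepsilon,\cdot)/n$. By Lemma \ref{lem:places}, $\mu_P$ is non-zero for exactly three places of $K$, for which it equals
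\begin{equation}\label{eq:mu}
x,\qquad ry,\qquad -x-ry.
\end{equation}
Call $P_\infty$ the third of these places. Every $\mu_P$ extends to an integer-valued linear form on $\Z^2$, denoted in the same way.

\smallskip
\emph{Step 1: an action of $\Z^2$ on $K'$.}
As $\Z^2/\Gamma$ is cyclic, $\Z^2$ has a basis $v_1,v_2$ with $\Gamma=\langle nv_1,v_2\rangle$, and $\pi(v_1)$ generates $\Z/n\Z$. For every $P$ we have $\ord_P(z^{nv_1})\deg P=n\mu_P(v_1)$. By Theorem \ref{th:hasse}, $z^{nv_1}$ is the norm of some $\xi\in K'$. The maps
\[\rho(v_1)\colon g\mapsto\xi\,\phi^{\pi(v_1)}(g),\qquad\rho(v_2)\colon g\mapsto z^{v_2}g\]
commute, and $\rho(v_1)^n$ is the multiplication by $z^{nv_1}$. So they define an action of $\Z^2$ on $K'$ of the form
\[\rho(v)g=\xi_v\,\phi^{\pi(v)}(g),\qquad\text{with }\xi_\gamma=z^\gamma\text{ for }\gamma\in\Gamma.\]
Then $\Z^2$ acts on the divisors of $K'$ by $v*A=\phi^{\pi(v)}(A)-\dv(\xi_v)$, and the Riemann--Roch spaces satisfy $\rho(v)\cL(A)=\cL(v*A)$. This action preserves the partial order of divisors.

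For a place $P$ of $K$, let $A_P$ be the part of $A$ supported above $P$. Note that $(v*A)_P$ depends only on $A_P$. With degrees taken over $\fqn$,
\begin{equation}\label{eq:deg}
\deg(v*A)_P=\deg A_P-\mu_P(v),
\end{equation}
because $v\mapsto\deg\dv(\xi_v)_P$ is additive and agrees with $\mu_P$ on $\Gamma$.

\smallskip
\emph{Step 2: a chain of divisors.}
For each place $P$ of $K$ put
\[D_P=\sup\{(v*0)_P\colon v\in\Z^2,\ \mu_P(v)\geq0\},\]
the supremum being taken coefficientwise. If $\gamma\in\Gamma$ and $\mu_P(\gamma)\geq0$, then $(\gamma*A)_P\leq A_P$ for every $A$. So it is enough to take one $v$ in each coset of $\Gamma$, namely one with $\mu_P(v)\geq0$ least possible, and $D_P$ is well defined. The same $n$ representatives serve for all $P$ with $\mu_P=0$. Hence almost all $D_P$ vanish, and $D=\sum_PD_P$ is a divisor.

By construction, $(v*D)_P$ is the supremum of the $(v'*0)_P$ with $\mu_P(v')\geq\mu_P(v)$. Therefore
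\begin{equation}\label{eq:mono}
\mu_P(v)\geq\mu_P(v')\quad\Longrightarrow\quad(v*D)_P\leq(v'*D)_P.
\end{equation}
For $i\in\Z$, let $D^{(i)}$ be the divisor which agrees with $(i,0)*D$ above $P_\infty$ and with $D$ elsewhere. From \eqref{eq:mu}, \eqref{eq:deg} and \eqref{eq:mono} we get
\[D^{(i)}\leq D^{(i+1)},\qquad\deg D^{(i)}=\deg D+i,\]
\[(1,0)*D^{(i)}\leq D^{(i+1)},\qquad(0,1)*D^{(i)}\leq D^{(i+r)}.\]

\smallskip
\emph{Step 3: a linear dependence.}
Write $R_i=\cL(D^{(i)})$, $\rho_1=\rho(1,0)$ and $\rho_2=\rho(0,1)$. The $R_i$ form an increasing chain of $\fqn$-spaces with
\[\dim R_{i+1}/R_i\leq1,\qquad\rho_1R_i\subseteq R_{i+1},\qquad\rho_2R_i\subseteq R_{i+r}.\]
Suppose that $0\neq g\in R_i$ and $\rho_1g\in R_i$. Above $P_\infty$ we have $\dv(\rho_1g)+(i,0)*D\geq0$, which is equivalent to $\dv(g)+(i-1,0)*D\geq0$ above $P_\infty$. Thus $g\in R_{i-1}$. This shows that $\rho_1$ maps $R_i\setminus R_{i-1}$ into $R_{i+1}\setminus R_i$.

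By the Riemann--Roch theorem there is a least $i_0$ with $R_{i_0}\neq0$. Let $0\neq\psi\in R_{i_0}$. By induction, $\psi,\rho_1\psi,\ldots,\rho_1^i\psi$ is a basis of $R_{i_0+i}$ for every $i\geq0$. Since $\rho_2\psi\in R_{i_0+r}$, there are $c_0,\ldots,c_r\in\fqn$ with
\begin{equation}\label{eq:psi}
\rho_2\psi=\sum_{i=0}^rc_i\rho_1^i\psi.
\end{equation}

\smallskip
\emph{Step 4: evaluation at the multiple point.}
Let $X,Y$ be the monomials given by a basis of $\Gamma$, and let
\[Z=\sum_P\min\{\ord_P(X-1),\ord_P(Y-1)\}\,P,\]
where $P$ runs over the places of $K$ centred at $\mathbf1$. The multiplicity of a point of a plane curve is the sum of the orders of its branches, so $m'=\deg Z\geq m$. We also regard $Z$ as a $\phi$-invariant divisor of $K'$.

Let $M$, respectively $M_0$, consist of $0$ and of the $g\in K'^*$ such that $\dv(g)+D$, respectively $\dv(g)+D-Z$, is non-negative on the support of $Z$. Then $M/M_0$ has dimension $m'$ over $\fqn$. On the support of $Z$ we have $\mu_P=0$, so $M$ and $M_0$ are $\rho$-invariant by \eqref{eq:mono}. Also, $(z^\gamma-1)M\subseteq M_0$ for $\gamma\in\Gamma$. Hence $\rho$ induces a semilinear action of $\Z^2/\Gamma\cong\mathrm{Gal}(\fqn/\fq)$ on $M/M_0$. By Galois descent we may identify $M/M_0$ with $\fqn^{m'}$ in such a way that $\rho(v)$ raises each coordinate to the power $q^{\pi(v)}$.

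Let $(x_1,\ldots,x_{m'})$ be the image of $\psi$. By \eqref{eq:psi}, each $x_l$ is a root of \eqref{eq:poly}. The map $R_i\to M/M_0$ has kernel $\cL(D^{(i)}-Z)$, so by the Riemann--Roch theorem it is onto for large $i$. By Step 3, the vectors $(x_1^{q^{ia}},\ldots,x_{m'}^{q^{ia}})$ with $i\geq0$ span $\fqn^{m'}$. An $\fq$-linear dependence among the $x_l$ would put all these vectors in a hyperplane. Hence $x_1,\ldots,x_{m'}$ are $\fq$-independent.
\end{proof}

\subsection{Construction of the curves}

Let $\eta\colon\Gamma\to\Z$ be a surjective linear form, which we call the \emph{height}. Assume that the vertices of $\Delta$ have heights $\eta_0$, $\eta_0+u$, $\eta_0+w$ with $0<u<w$. A \emph{row} is the set of points of $\Gamma$ of a given height in the interior of $\Delta$. Let $\tau_i$ be the largest number of consecutive rows having at least $i$ points each.

\begin{lemma}\label{lem:rows}
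Put $N=rn$.
\begin{itemize}
\item[(a)] We have $\tau_i\geq1$ if $N>iw$. Moreover, for every $i\geq1$,
\[\tau_i\geq w-1-\Big\lfloor\frac{iuw}{N}\Big\rfloor-\Big\lfloor\frac{i(w-u)w}{N}\Big\rfloor\geq w-1-\Big\lfloor\frac{iw^2}{N}\Big\rfloor.\]
\item[(b)] Let $m\geq2$. Suppose that $\tau_i\geq m+1-i$ for $2\leq i\leq m$, and that $\tau_1\geq m$ or $w=m$. Then some $F\in\fq[\Gamma]$ satisfies the assumptions of Proposition {\rm\ref{prop:curve}}.
\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates on $\Gamma$ with $\eta$ as the second one, and let $X,Y$ be the corresponding monomials. After translating $\Delta$ we may assume that $\eta_0=0$.

(a) In these coordinates $\Delta$ has area $N/2$. Its interior meets the line of height $y$ in an open segment of length $\frac Nw\min\{\frac yu,\frac{w-y}{w-u}\}$. This length exceeds $i$ exactly when $iuw/N<y<w-i(w-u)w/N$, and then the row has at least $i$ points. It remains to count the integers $y$ in this interval, which contains $u$ if $N>iw$.

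(b) Give the coefficient $(-1)^m$ to the lowest vertex and $1$ to the other two. Each element of $\fq^*$ is the norm of $1+q+\cdots+q^{\ell-1}$ elements of $\F_{q^\ell}$, and these cannot all lie in proper subfields. So there are irreducible polynomials of any degree $\ell$ with prescribed non-zero leading and constant coefficients. We use them to fill in the sides of $\Delta$. This gives an $F$ with Newton polygon $\Delta$ and simple sides. From now on we only add interior monomials to $F$, which preserves both properties.

Expand $F=\sum_{i\geq0}(X-1)^iG_i(Y)$ as a power series in $X-1$. We need $(Y-1)^{m-i}$ to divide $G_i$ for $i=0,\ldots,m-1$, and we arrange this for increasing $i$. Suppose that $\tau_{i+1}\geq m-i$. Then there are integers $y_0$ and $d_l$ such that, for all $\alpha_l\in\fq$, the polynomial
\[(X-1)^i\sum_{l=0}^{m-i-1}\alpha_lX^{d_l}Y^{y_0+l}\]
is supported in the interior of $\Delta$. Adding it to $F$ leaves $G_0,\ldots,G_{i-1}$ unchanged, and adds $Y^{y_0}\sum\alpha_lY^l$ to $G_i$. The latter expression takes every value modulo $(Y-1)^{m-i}$, so the $i$-th condition can be met.

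The only step not covered is $i=0$ when $w=m$. In this case $\tau_2\geq m-1$, so the rows of heights $1,\ldots,m-1$ are non-empty. By the choice of the coefficients at the vertices, we can make $G_0=(Y-1)^m$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:tri}}]
We may assume that $T=\{0,a,b\}$. Take $r=1$ and $\Gamma$ as in \eqref{eq:gamma}. The sides of $\Delta$ have lengths $\gcd(a,n)$, $\gcd(b,n)$ and $\gcd(b-a,n)$. We may assume that they are all less than $m$, since otherwise a binomial has the required kernel. By Proposition \ref{prop:curve}, it suffices to construct $F$.

\smallskip
\emph{Case 1: $m\geq4$ or $n\geq17$.} Here
\begin{equation}\label{eq:n}
n>2m(m-1)\qquad\text{and}\qquad3n>(2m+1)^2.
\end{equation}
The relations of $T$ are the vectors $(-x-y,x,y)$ with $(x,y)\in\Gamma$. Let $\gamma_0=(x_0,y_0)$ give a relation of norm $w=w(T)$. Then $\gamma_0$ is primitive in $\Gamma$, so $\eta=\det(\gamma_0,\cdot)/n$ maps $\Gamma$ onto $\Z$. The vertices of $\Delta$ have heights $0,-y_0,x_0$, whose range is $w$.

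The open hexagon $\max\{|x|,|y|,|x+y|\}<w$ has area $3w^2$ and contains no non-zero point of $\Gamma$. By Minkowski's theorem $3w^2\leq4n$, and so $n/w\geq\sqrt{3n}/2>m$. A side of constant height would have length $n/w$, so there is none. Thus Lemma \ref{lem:rows} applies with $N=n$, and $\tau_m\geq1$. We check the other assumptions of part (b).

Suppose that $w=m$. Both $2um$ and $2(m-u)m$ are less than $n$ by \eqref{eq:n}, so $\tau_2\geq m-1$. If $3\leq i\leq m-1$, then $m\geq4$ and $im^2/n<2i/3\leq i-1$. Hence $\tau_i\geq m-1-(i-2)=m+1-i$.

Suppose that $w>m$. We claim that $(m-1)w^2<(w-2)n$. If $3(w-2)>4(m-1)$, this follows from $3w^2\leq4n$. Otherwise $4\leq w\leq(4m+2)/3$. As $w^2/(w-2)$ is increasing for $w\geq4$, we then get $(m-1)w^2/(w-2)\leq(2m+1)^2/3<n$, and the claim holds. Therefore the affine function
\[i\mapsto w-1-m+i-iw^2/n\]
is non-negative at $0$ and positive at $m-1$. For $1\leq i\leq m-1$ it follows that $\lfloor iw^2/n\rfloor\leq w-2-m+i$, whence $\tau_i\geq m+1-i$.

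\smallskip
\emph{Case 2: $m=3$ and $9\leq n\leq16$.} The three lengths are at most $2$ and $e(T)=1$, so one of them is $1$. After a translation, $T=\{0,s,\beta s\}$ with $\gcd(s,n)=1$, and $\Gamma$ is given by $x+\beta y\equiv0\pmod n$. We have $\gcd(\beta,n)\leq2$ and $\gcd(\beta-1,n)\leq2$. Also, $w(T)\geq3$ gives $\beta\not\equiv2,-1$ and $2\beta\not\equiv1$. Permuting the elements of $T$, we may replace $\beta$ by $1-\beta$, or by $\beta^{-1}$ when $\beta$ is invertible. This leaves $(n,\beta)=(10,3)$ and the following pairs.
\[
\begin{array}{c|c|c|c}
(n,\beta)&\eta&w&\text{sizes of the rows}\\ \hline
(11,3)&(x+3y)/n&3&3,\,2\\
(13,3),\ (14,3)&(x+3y)/n&3&4,\,2\\
(16,3)&(x+3y)/n&3&5,\,2\\
(13,4),\ (14,4)&(x+4y)/n&4&3,\,2,\,1\\
(16,7)&(x-y)/8&4&2,\,3,\,2
\end{array}
\]
Lemma \ref{lem:rows}(b) applies to each line of the table.

For $(n,\beta)=(10,3)$, put $X=z^{(3,-1)}$ and $Y=z^{(1,3)}$. For $\alpha\in\fq^*$, the polynomial
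\[F=X^{-1}Y^3+(2X-5)Y^2+\big(3+X-X^2+\alpha(X-1)^3\big)Y-1\]
has Newton polygon $\Delta$. It has multiplicity $3$ at $\mathbf1$, since modulo $(X-1)^3$
\[F\equiv(Y-1)^3-(X-1)Y(Y-1)^2+(X-1)^2(Y^3-Y).\]
Two sides have length $1$, and so they are simple. For the third one, take $U=Y/X^2$ and $V=1/X$. Then
\[F/(X^3Y)=(U^2+2U+\alpha)-(5U+1+3\alpha)V+\cdots.\]
This side is simple if we choose $1-\alpha$ to be a non-square for $q$ odd, and $\alpha=1$ for $q$ even.
\end{proof}

\begin{remark}
Let $T=\{0,s,ms\}$ with $\gcd(s,n)=1$, so that $w(T)=m$ for $n>m(m-1)$. Trinomials with this support and kernel of dimension $m$ were studied in {\rm\cite{MM,SZ}}. Theorem {\rm\ref{th:tri}} shows that they exist for all $q$ and all $n>n_m$. For $n=m(m-1)+1$ they exist only if $m-1$ is a power of the characteristic {\rm\cite{MM,SZ}}. So for $m\geq5$ the value $n_m$ is optimal up to a factor of $2$.
\end{remark}

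One set of size five cannot be ruled out by Theorem \ref{th:tri}. For this set we use $r>1$.

\begin{proposition}\label{prop:five}
If $n>18$ and $\gcd(s,n)=1$, then $I=\{0,2s,3s,4s,6s\}$ is not a Moore exponent set.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:gcd}(a) we may assume that $6\nmid n$. Let $(a',b',r)=(2,3,3)$ if $3\nmid n$, and $(a',b',r)=(3,2,2)$ otherwise. With $a=a's$ and $b=b's$ we have $\gcd(ra,b,n)=1$. For $\eta=(a'x+b'y)/n$, the vertices of $\Delta$ have heights $0,b',6$. As $rn>36$, Lemma \ref{lem:rows}(a) gives $\tau_i\geq6-i$ for every $i\geq1$. By Lemma \ref{lem:rows}(b) and Proposition \ref{prop:curve}, some non-zero element of $\cC_I$ has a kernel of dimension at least $5$.
\end{proof}

\section{Classification of Moore exponent sets}\label{sec:moore}

In this section we prove the following theorem.

\begin{theorem}\label{th:moore}
Let $q$ be any prime power, and let $I$ be a Moore exponent set for $q$ and $n$ of size $h+1\geq3$. Then $I$ is a standard progression in each of the following cases:
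\begin{itemize}
\item[(a)] $n>h^3$;
\item[(b)] $0\in I\subseteq\{0,\ldots,j\}$ and $n\geq4j+\log_q24$.
\end{itemize}
\end{theorem}

\subsection{A bound depending only on $h$}

Throughout this subsection $n>h^3$, and $I=\{a_0,\ldots,a_h\}$ is as in Theorem \ref{th:moore}.

\begin{lemma}\label{lem:short}
Every $3$-subset $T$ of $I$ satisfies $w(T)\leq h/e(T)$.
\end{lemma}
\begin{proof}
Let $e=e(T)$ and $m=\lfloor h/e\rfloor+1$. By Lemma \ref{lem:gcd}(a), $m\geq2$. Suppose that $w(T)\geq m$. After a translation, $T=eT'$ for a set $T'$ of three residues modulo $n/e$ with $e(T')=1$ and $w(T')=w(T)$. The elements of $\cC_T$ are the $q^e$-polynomials with exponents in $T'$.

Some non-zero $f\in\cC_T$ has a kernel of dimension at least $m$ over $\F_{q^e}$. For $m=2$ this is linear algebra. For $m\geq3$ it is Theorem \ref{th:tri} for $q^e$ and $n/e$, since $n/e>(m-1)^3\geq n_m$. Then $\dim_{\fq}\ker f\geq em>h$, a contradiction.
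\end{proof}

For each $3$-subset $T$ of $I$, fix a relation $\lambda_T$ of norm $w(T)$. Extending it by zeros, we regard it as a vector of $\Z^{h+1}$.

\begin{lemma}\label{lem:lift}
There is a vector $\mathbf b=(b_0,\ldots,b_h)\in\mathbb Q^{h+1}$ with distinct entries such that $\lambda_T\cdot\mathbf b=0$ for every $T$.
\end{lemma}
\begin{proof}
Each $\lambda_T$ has three non-zero entries. Otherwise $c(a_i-a_l)\equiv0\pmod n$ for some $i\neq l$ and $0<c\leq h$. Then $\gcd(a_i-a_l,n)\geq n/h>h$, against Lemma \ref{lem:gcd}(a).

Let $S$ be a $4$-subset of $I$, and let $e$ be the greatest common divisor of $n$ and the differences of elements of $S$. The integer vectors with sum zero supported on $S$ form a lattice of rank $3$, in which the relations form a sublattice of index $n/e$. Consider the determinant, in a basis of the larger lattice, of three of the vectors $\lambda_T$ with $T\subset S$. It is a multiple of $n/e$.

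On the other hand, $\|\lambda_T\|\leq h/e$ by Lemma \ref{lem:short}. Each $\lambda_T$ is a sum of $\|\lambda_T\|$ differences of two unit vectors. Any three such differences have determinant $0$ or $\pm1$, because incidence matrices of directed graphs are totally unimodular. So our determinant has absolute value at most $(h/e)^3<n/e$, and it vanishes. Two vectors $\lambda_T$ with different supports are independent. Hence any two of the four vectors $\lambda_T$ with $T\subset S$ span the other two over $\mathbb Q$.

Put $b_0=0$ and $b_1=1$. For $i\geq2$, define $b_i$ by $\lambda_{\{a_0,a_1,a_i\}}\cdot\mathbf b=0$. Taking $S=\{a_0,a_1,a_i,a_l\}$, we get $\lambda_T\cdot\mathbf b=0$ for all $T$ containing $a_0$. Taking then $S=T\cup\{a_0\}$, we get it for the remaining $T$. Finally, if $b_i=b_l$ with $i\neq l$, the triples containing $a_i$ and $a_l$ force $\mathbf b$ to be constant, which is false.
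\end{proof}

For rational numbers $x<y<z$, let $\omega(x,y,z)$ be the denominator of $(y-x)/(z-x)$ in lowest terms.

\begin{lemma}\label{lem:graham}
Let $B$ be a set of $h+1\geq3$ rational numbers such that $\omega\leq h$ on all its triples. Up to an affine transformation, either $B=\{0,1,\ldots,h\}$, or $h=4$ and $B=\{0,2,3,4,6\}$.
\end{lemma}
\begin{proof}
Let $h\geq5$. We may assume that $B=\{0\}\cup A$, where $A$ is a set of positive integers with greatest common divisor $1$. Since $\omega(0,x,y)=y/\gcd(x,y)$, Theorem \ref{th:graham} applies. Its second alternative is excluded by $\omega(M/h,M/(h-1),M)=(h-1)^2>h$.

Let $h\leq4$. We may assume that $\min B=0$ and $\max B=12$. The other $h-1$ elements lie in $\{6\}$, $\{4,6,8\}$ or $\{3,4,6,8,9\}$, according as $h=2$, $3$ or $4$. For $h=3$ they are $4$ and $8$, because $\omega(4,6,12)=\omega(0,6,8)=4$. For $h=4$, note that $\omega\geq8$ on $(3,4,12)$, $(0,3,8)$, $(0,4,9)$ and $(0,8,9)$. So $B$ cannot meet both $\{3,9\}$ and $\{4,8\}$, and its inner elements are $3,6,9$ or $4,6,8$.
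\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:moore}(a)}]
Let $B$ be the set of entries of the vector $\mathbf b$ of Lemma \ref{lem:lift}. We index $I$ by $B$, writing $I=\{a_x\colon x\in B\}$. Let $x<y<z$ be in $B$, let $T=\{a_x,a_y,a_z\}$, and write $(y-x)/(z-x)=u/\omega$ in lowest terms. Then, by Lemmas \ref{lem:short} and \ref{lem:lift},
\begin{equation}\label{eq:prim}
\lambda_T=c\,(\omega-u,-\omega,u)\quad\text{for an integer $c$ with }0<|c|\,\omega\leq h/e(T).
\end{equation}
In particular $\omega\leq h$, and $c=\pm1$ whenever $\omega>h/2$. Since $\mathbf b$ may be changed by an affine transformation, we may assume that $B$ is one of the sets in Lemma \ref{lem:graham}.

Suppose that $B=\{0,\ldots,h\}$. Put $s=a_1-a_0$ and $\varepsilon_i=a_i-a_0-is\in\Z/n\Z$. Every $\lambda_T$ annihilates the vector $(\varepsilon_i)$, and $\varepsilon_0=\varepsilon_1=0$. For $i>h/2$, Equation \eqref{eq:prim} for the triple $(0,1,i)$ gives $\varepsilon_i=0$. This covers all $i$ if $h\leq3$. If $h\geq4$, we already have $\varepsilon_{h-1}=\varepsilon_h=0$, so for $i<h/2$ the triple $(i,h-1,h)$ gives $\varepsilon_i=0$. For $i=h/2$, the triples $(0,1,i)$ and $(0,i,h-1)$ give $2\varepsilon_i=0$ and $(h-1)\varepsilon_i=0$. As $h-1$ is odd, $\varepsilon_i=0$. Thus $I=a_0+\{0,s,\ldots,hs\}$, and $\gcd(s,n)=1$ by Lemma \ref{lem:gcd}(b).

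Suppose that $h=4$ and $B=\{0,2,3,4,6\}$. Put $s=a_3-a_2$ and $\varepsilon_i=a_i-a_2-(i-2)s$, so that $\varepsilon_2=\varepsilon_3=0$. The triple $(0,2,3)$ gives $\varepsilon_0=0$. The triple $(2,3,6)$ gives $\varepsilon_6=0$ and also $e(T)=1$, that is, $\gcd(s,n)=1$. The triples $(0,3,4)$ and $(2,3,4)$ give $3\varepsilon_4=2\varepsilon_4=0$. Hence $I=a_0+\{0,2s,3s,4s,6s\}$. As $n>64$, this contradicts Proposition \ref{prop:five}.
\end{proof}

\subsection{A bound depending on the largest exponent}\label{sec:j}

Here we follow the strategy of \cite{BZ}, looking for a rational point on a determinantal hypersurface. In \cite{BZ} the restriction on $q$ arises in the search for an absolutely irreducible component. We avoid it by computing a Galois group, in the spirit of \cite{FM}. For $k=3$ the next lemma is due to Borges \cite{Borges}.

Let $I$ be a set of $k\geq3$ integers with $\min I=0$ and $\max I=j$, which is not an arithmetic progression. Put $d=\gcd(I)$, $Q=q^d$ and $l=j/d$, so that $l\geq k$. Let $\Phi_I=\det(X_p^{q^i})_{1\leq p\leq k,\,i\in I}$.

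\begin{lemma}\label{lem:irr}
The set $W$ of zeros of $\Phi_I$ in $\overline{\F}_q^{\,k}$ with $\F_Q$-independent coordinates is non-empty and irreducible.
\end{lemma}
\begin{proof}
We work over $\overline{\F}_q$. For $c=(c_i)_{i\in I}\in\mathbb P^{k-1}$ let $f_c=\sum c_ix^{q^i}$, and let $\mathcal B$ be the open set $c_0c_j\neq0$. For $c\in\mathcal B$, the polynomial $f_c$ is separable and its roots form an $\F_Q$-space of dimension $l$. Let $G\leq\GL(l,Q)$ be the monodromy group of this family. Let $\mathcal B_p$ be the variety of tuples $(c,x_1,\ldots,x_p)$, where $c\in\mathcal B$ and the $x_i$ are $\F_Q$-independent roots of $f_c$. For $p\leq l$ it is a finite \'etale cover of $\mathcal B$, and it is irreducible if and only if $G$ is transitive on independent $p$-tuples.

If $x_1,x_2$ are $\F_Q$-independent, then the linear conditions $f_c(x_1)=f_c(x_2)=0$ on $c$ are independent. Indeed, otherwise $(x_1/x_2)^{q^i}=x_1/x_2$ for all $i\in I$, and $x_1/x_2\in\F_Q$. So $\mathcal B_2$ is open in a $\mathbb P^{k-3}$-bundle over an open subset of the plane. It is therefore irreducible, and $G$ is transitive on independent pairs.

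Restricting the family to the binomials $x^{Q^l}+c_0x$, we see that $G$ contains a Singer cycle. Let $e$ be as in Theorem \ref{th:kantor}. If $1<e<l$, then some independent pairs are $\F_{Q^e}$-dependent and some are not, against transitivity. If $e=l$, then $|G|\leq l(Q^l-1)<(Q^l-1)(Q^l-Q)$, again against transitivity. Hence $G=\GL(l,Q)$, and $\mathcal B_k$ is non-empty and irreducible.

The image of $\mathcal B_k$ lies in $W$, and every component of $W$ has dimension $k-1$. A point of $W$ outside this image consists of roots of some $f_c$ with $c_0c_j=0$. Such points form a set of dimension at most $k-2$, since each $f_c$ has finitely many roots. So the image of $\mathcal B_k$ is dense in $W$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{th:moore}(b)}]
Regard $I$ as a set of $k=h+1$ integers; we may assume that $j=\max I$. By Lemma \ref{lem:gcd}(b), it suffices to show that $I$ is an arithmetic progression. Suppose that it is not.

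The set $W$ is invariant under non-zero scalars, under the Frobenius map, and under $\GL(k,Q)$. By Lemma \ref{lem:irr}, its closure is defined by an absolutely irreducible form $H$ over $\fq$. Its degree $\delta$ is at least $2$, since $\GL(k,Q)$ fixes no hyperplane. Let $\Phi$ be the product of the non-zero linear forms over $\F_Q$ in $X_1,\ldots,X_k$, one for each class of proportionality. Then $H\Phi$ divides $\Phi_I$, whose degree $\theta=\sum_{i\in I}q^i$ is less than $2q^j$.

Put $\kappa=q^n$. By assumption,
\[\kappa\geq24q^{4j}>\tfrac32\theta^4\geq\tfrac32\delta^4-2\delta^3+\tfrac52\delta^2+\theta.\]
At most $\theta\kappa^{3k-3}$ of the tuples in Theorem \ref{th:bertini} satisfy $(H\Phi)(1,\omega_2,\ldots,\omega_k)=0$. So there is a substitution over $\F_\kappa$ which turns $H$ into an absolutely irreducible polynomial $\chi(X,Y)$ of degree $\delta$, and turns $\Phi$ into a product of at most $\theta-\delta$ polynomials of degree $1$.

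By the Weil bound in the form \cite[Equation (1)]{CM} and by B\'ezout's theorem, the number of zeros of $\chi$ in $\F_\kappa^2$ at which this product does not vanish is at least
\[\kappa-(\delta-1)(\delta-2)\sqrt\kappa-\delta-1-\delta(\theta-\delta)\geq\sqrt\kappa\,(\sqrt\kappa-\theta^2)-\theta^2.\]
This is positive, because $\sqrt\kappa>\frac65\theta^2>5$. Hence $\Phi_I$ has a zero in $\fqn^k$ with $\fq$-independent coordinates, and $I$ is not a Moore exponent set.
\end{proof}

\section{Maximum $h$-scattered linear sets and MRD-codes}\label{sec:linear}

We now return to linear sets. For integers $0,i_1,\ldots,i_h$ which are distinct modulo $n$, let
\[L_{i_1,\ldots,i_h}=\{\langle(x,x^{q^{i_1}},\ldots,x^{q^{i_h}})\rangle_{\fqn}\colon x\in\fqnt^*\}\subseteq\PG((h+1)t-1,q^n).\]
This linear set is of $h$-pseudoregulus type, with exponent set $\{0,i_1,\ldots,i_h\}$.

\begin{theorem}\label{th:main}
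Let $q$ be any prime power and let $h,t\geq2$. Let $L$ be a maximum $h$-scattered $\fq$-linear set of $h$-pseudoregulus type in $\PG((h+1)t-1,q^n)$, and let $j$ be the largest element of its exponent set $I\subseteq\{0,\ldots,n-1\}$. If
\[n>h^3\qquad\text{or}\qquad n\geq4j+\log_q24,\]
then $L$ is equivalent to $L_{s,2s,\ldots,hs}$ for some $s$ coprime with $n$. If $n>h^3$, the maximum $h$-scattered linear sets of $h$-pseudoregulus type form exactly $\varphi(n)/2$ orbits, where $\varphi$ is Euler's function.
\end{theorem}
\begin{proof}
The first claim follows from Theorems \ref{th:NPZZ} and \ref{th:moore}. For the second one, we count standard progressions up to translation. Since $n\geq2h+2$, the set $I=\{0,s,\ldots,hs\}$ satisfies $|I\cap(I+d)|=h$ exactly when $d\equiv\pm s$. So the translation class of $I$ determines $\pm s$. Conversely, $s$ and $-s$ give translates of the same set, and $s\not\equiv-s$.
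\end{proof}

For $h=2$, Theorem \ref{th:main} covers all $n\geq9$, and Theorem \ref{th:small} covers the other values. Together with Theorem \ref{th:NPZZ}, this gives a complete list.

\begin{theorem}\label{th:h2}
Let $q$ be any prime power, $n\geq3$ and $t\geq2$. Up to equivalence, the maximum $2$-scattered $\fq$-linear sets of $2$-pseudoregulus type in $\PG(3t-1,q^n)$ are the following, and no two of them are equivalent:
\begin{itemize}
\item $L_{s,2s}$, with $1\leq s<n/2$ and $\gcd(s,n)=1$;
\item $L_{1,3}$ and $L_{2,3}$, if $n=7$ and $q$ is odd, or if $n=8$ and $q\equiv1\pmod3$.
\end{itemize}
\end{theorem}

The classification of MRD-codes with maximum idealisers was proposed in \cite{CMPZ}. Theorem \ref{th:moore} settles it for each fixed dimension or codimension, apart from finitely many values of $n$.

\begin{corollary}
Let $\cC\subseteq\fq^{n\times n}$ be an $\fq$-linear MRD-code of dimension $kn$, $1\leq k\leq n-1$, whose left and right idealisers are both isomorphic to $\fqn$. If $n>(\min\{k,n-k\}-1)^3$, then $\cC$ is equivalent to a generalized Gabidulin code.
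\end{corollary}
\begin{proof}
By \cite[Theorem 2.2]{CMPZ}, $\cC$ is equivalent to $\cC_I$ for some Moore exponent set $I$ of size $k$. The Delsarte dual of $\cC_I$ is the code of the complement of $I$, and it is again MRD \cite{Delsarte}. The complement of a standard progression is a standard progression. So we may assume that $k\leq n-k$. The case $k=1$ is trivial, the case $k=2$ is Lemma \ref{lem:gcd}, and the case $k\geq3$ is Theorem \ref{th:moore}(a).
\end{proof}

\begin{remark}
The examples with $n=8$ show that the bound $n>h^3$ is sharp for $h=2$. We do not claim that it is sharp for $h\geq3$: the bound in Theorem {\rm\ref{th:tri}} is quadratic, and the cubic growth comes only from Lemma {\rm\ref{lem:lift}}. It remains open whether there are Moore exponent sets other than the standard progressions with $h\geq3$ and $10\leq n\leq h^3$.
\end{remark}

\end{document}
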